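# The minimax rate of community detection with any number of communities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang and Zhou found the minimax misclassification rate of the stochastic block model under two restrictions: $nI/(K\log K)\to\infty$, and size imbalance $\beta<\sqrt{5/3}$. We remove both. The minimax risk has a discontinuous phase transition at $nD/(\beta K)=2\log K$, where $D$ is the Kullback–Leibler divergence between the edge distributions. Above the transition, the risk is $e^{-E}$ up to a factor $O(1+E^2)$, where $E$ is Gallager's exponent for a $K$-ary test. Below it, when $nI/K\to\infty$, the risk converges to an explicit positive constant. We also obtain the sharp exact-recovery threshold for every growth rate of $K$, and correct the Zhang–Zhou exponent for $K=3$.

## 1. Setting and previous results

Let $K\ge2$, $0<q<p<1$, $\beta\ge1$ and $\nu=n/K$. Let $\Sigma$ be the set of labelings $\sigma:[n]\to[K]$ whose community sizes all lie in $[\nu/\beta,\beta\nu]$. Call such size vectors *admissible*.

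The class $\Theta$ consists of pairs $(\sigma,\theta)$ with $\sigma\in\Sigma$, where $\theta_{ij}\ge p$ if $\sigma(i)=\sigma(j)$ and $\theta_{ij}\le q$ otherwise. We observe independent $A_{ij}\sim\mathrm{Ber}(\theta_{ij})$ for $i<j$. The model is *homogeneous* if all these inequalities are equalities. The loss and the minimax risk are
$$r(\sigma,\hat\sigma)=\frac1n\min_{\pi\in S_K}d_H(\sigma,\pi\circ\hat\sigma),\qquad R=\inf_{\hat\sigma}\sup_\Theta\mathbb E\,r(\sigma,\hat\sigma).$$

Write $d(\cdot\|\cdot)$ for the Bernoulli Kullback–Leibler divergence, and put
$$\psi(t)=-\log\big(p^tq^{1-t}+(1-p)^t(1-q)^{1-t}\big),\qquad I=2\psi(1/2),\qquad D=d(p\|q).$$

The main theorem of Zhang and Zhou [1] assumes $nI/(K\log K)\to\infty$ and $\beta<\sqrt{5/3}$. It states that $R=e^{-(1+o(1))nI/2}$ for $K=2$, and $R=e^{-(1+o(1))nI/(\beta K)}$ for $K\ge3$. They also show that $R\ge c$ when $nI/K=O(1)$.

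The best related results that I know of are as follows.

- **Growing $K$.** The same first-order exponent is attained in polynomial time by Gao, Ma, Zhang and Zhou [2], who also extended it to degree-corrected models [3]. Ding et al. [4] attain it robustly in the symmetric model when $nI\ge CK^2\log K$. These results do not reach the range $nI/K=O(\log K)$.
- **Fixed $K$.** For comparable edge probabilities, Zhou and Li [5] determine the risk up to a constant factor; see also Zhou [6].
- **Thresholds with many communities.** Chen and Xu [7] locate the exact-recovery threshold up to constants. Banks, Moore, Neeman and Netrapalli [8] and Chin, Mossel, Sohn and Wein [9] locate the weak-recovery threshold in sparse models, in general up to constants.
- **Kullback–Leibler thresholds.** Hajek, Wu and Xu [10] prove a sharp threshold for a single hidden community. Hou and Liu [11] prove one for almost exact recovery of uniformly sparse hidden graphs. For a partition into equal communities, their sparsity hypothesis requires $n/K=o(\log K)$. Neither result gives the rate of the risk.

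## 2. Results

Fix $\epsilon\in(0,1)$ and $B>1$, and assume throughout that
$$p\le1-\epsilon,\qquad \beta\le B,\qquad \nu-\nu/\beta\ge6. \tag{A}$$
The first two conditions are standing assumptions in [1]. The third is used only for lower bounds. It lets community sizes vary by a few vertices, as the lower bound in [1] also requires, and it permits $\beta=1+O(K/n)$. Positive constants $c,C$ depend only on $\epsilon$ and $B$.

Put
$$s=\begin{cases}\nu,&K=2,\\ \nu\max\{1/\beta,\,(3-\beta)/2\},&K=3,\\ \nu/\beta,&K\ge4.\end{cases}$$
Any two distinct communities have total size at least $2s$. Define
$$E=\max_{0\le\rho\le1}\Big\{(1+\rho)\,s\,\psi\Big(\frac1{1+\rho}\Big)-\rho\log K\Big\}. \tag{1}$$
This is Gallager's exponent [12] for deciding which of $K$ samples of size $s$ is drawn from $\mathrm{Ber}(p)$ when the others are drawn from $\mathrm{Ber}(q)$.

**Theorem 1 (non-asymptotic rate).**

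(a) For all parameters, $R\ge c(1+sI)^{-2}e^{-E}$.

(b) If $nD/(\beta K)\ge(2+\epsilon)\log K$, then $c\,sI\le E\le sI$ and
$$\frac{c\,e^{-E}}{(1+E)^2}\le R\le Ce^{-E}.$$

The constant $2$ in the hypothesis of (b) is optimal, by the next theorem.

**Theorem 2 (phase diagram).** Suppose that $nI/K\to\infty$, that $\beta$ converges to a limit, also denoted by $\beta$, and that
$$\frac{2K\log K}{nD}\to x\in[0,\infty].$$

(a) If $x<1/\beta$, then $E\to\infty$ and $R=\exp(-E+O(\log E))$.

(b) If $1/\beta<x<1$, then $R\to\dfrac{x(\beta-1)}{\beta-x}$.

(c) If $x\ge1$ and $x>1/\beta$, then $R\to1$.

By Theorem 1(a), the condition $nI/K\to\infty$ is necessary for $R\to0$.

**Theorem 3 (exact recovery).** Let $K\to\infty$ at any rate. If $E\ge(1+\epsilon)\log n$, some estimator satisfies $\inf_\Theta\mathbb P(r=0)\to1$. If $E\le(1-\epsilon)\log n$, every estimator satisfies $\inf_\Theta\mathbb P(r=0)\to0$.

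All the lower bounds already hold for homogeneous models.

### Comparison with [1]

*The range covered by [1].* We always have $sI-\log K\le E\le sI$. For $K\ne3$, Theorem 1 therefore recovers the exponent in [1], extends it to every bounded $\beta$, and replaces its unspecified $o(sI)$ error by $O(\log E)$.

*Three communities.* For $K=3$ and fixed $1<\beta<2$, the exponent is asymptotic to $(3-\beta)nI/6$. This exceeds the value $nI/(3\beta)$ stated in [1]. The lower bound there uses two communities of size $n/(3\beta)$, which would force the third to exceed $\beta n/3$.

*The critical scale.* Let $K\to\infty$, $p/q\to1$ and $sI=\kappa\log K$ with $\kappa$ fixed. Then $\psi(t)\sim2t(1-t)I$ and $D\sim2I$, so
$$R=\begin{cases}K^{-(\kappa-1)+o(1)},&\kappa\ge2,\\ K^{-(\sqrt{2\kappa}-1)^2+o(1)},&1<\kappa\le2.\end{cases}$$
For $\kappa<1$ the risk stays bounded away from zero, although $E\to\infty$ for every $\kappa>1/2$. Thus the reduction to a one-vertex test stops being tight at the threshold. When $p/q\to1$, the exact-recovery threshold is $sI=\log(nK)$.

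*Below the critical scale.* Let $K\to\infty$ and $q\le pK^{-\alpha}$ for a fixed $\alpha>0$. Then $D\ge p(\alpha\log K-1)$, so Theorem 2(a) applies however slowly $nI/K$ diverges.

*Limitations.* We do not treat the critical point $x=1/\beta$ or determine the polynomial prefactor. For fixed $K$, the prefactor in [5] is sharper under the assumptions made there. As in [1], our estimator knows $p,q,K,\beta$ and is not computationally efficient.

## 3. Preliminaries

The function $\psi$ is concave, with $\psi(0)=\psi(1)=0$ and $\psi'(1)=-D$. Hence
$$0\le\psi(t)\le(1-t)D\quad(0\le t\le1),\qquad \psi(t)\le tI\quad(1/2\le t\le1).$$
It follows that
$$I\le D,\qquad (sI-\log K)_+\le E\le sI\le\nu I,\qquad E\le(sD-\log K)_+. \tag{2}$$
By (A), $I\le2\log(1/\epsilon)$. Also $2(1-e^{-I/2})=(\sqrt p-\sqrt q)^2+(\sqrt{1-p}-\sqrt{1-q})^2$, so
$$I\asymp(p-q)^2/p.$$
In particular, $\nu$ and $\nu D$ are large whenever $\nu I$ is large.

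Let $\sigma_0$ be the true labeling, with communities $V_k$ of sizes $n_k$. A pair of vertices is *internal* if it lies in one $V_k$, and *external* otherwise. With $\lambda=\log\frac{p(1-q)}{q(1-p)}$, define
$$W_{ij}=A_{ij}\log\frac pq+(1-A_{ij})\log\frac{1-p}{1-q}=D+\lambda(A_{ij}-p).$$
For a set $\mathcal X$ of pairs, write $W(\mathcal X)=\sum_{e\in\mathcal X}W_e$. Let $\mathcal P(\sigma)$ be the set of pairs that receive equal labels under $\sigma$. Put
$$T(\sigma)=W(\mathcal P(\sigma)),\qquad \Delta(\sigma)=T(\sigma)-T(\sigma_0).$$

Since $W_e$ increases with $A_e$, every model in $\Theta$ satisfies, for $0\le v\le1$,
$$\mathbb Ee^{vW_e}\le e^{-\psi(v)}\ \ (e\text{ external}),\qquad \mathbb Ee^{-vW_e}\le e^{-\psi(1-v)}\ \ (e\text{ internal}). \tag{3}$$

Chebyshev's integral inequality for two decreasing functions gives
$$D=\int_q^p\frac{p-y}{y(1-y)}\,dy\ge\int_q^p\frac{p-y}{y}\,dy\ge\frac{p-q}2\int_q^p\frac{dy}y\ge\frac\epsilon2(p-q)\lambda.$$
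Thus $\lambda^2p\le CD^2/I$. For internal $e$ and $y\ge0$, we have $\mathbb Ee^{-yA_e}\le e^{-py+py^2/2}$. Therefore, for some constant $C_1\ge1$,
$$\mathbb Ee^{v(D-W_e)}\le e^{C_1v^2D^2/I}\qquad(v\ge0,\ e\text{ internal}). \tag{4}$$

In the homogeneous model, (4) says that $\psi(1-v)\ge vD-C_1v^2D^2/I$. Take $v=I/(4C_1D)$ and $\rho=v/(1-v)$ in (1). The expression being maximized equals $(1+\rho)(s\psi(1-v)-v\log K)$. We obtain
$$sD\ge2\log K\quad\Longrightarrow\quad E\ge\frac{sI}{16C_1}. \tag{5}$$

Define the *cut defect* of a set $S\subseteq[n]$ by
$$\xi(S)=\max_{S'\subseteq S}\ \sum_{i\in S',\,j\in S\setminus S'}(D-W_{ij})\ \ge0.$$

**Lemma 4.**

(a) If $\mathcal X$ is the set of pairs separated by some partition of $S$, then $W(\mathcal X)\ge D|\mathcal X|-2\xi(S)$.

(b) For every $y>0$ and every $k$, $\ \mathbb P(\xi(V_k)>yD\nu^2)\le2^{B\nu}e^{-cy^2I\nu^2}$.

*Proof.* For (a), put each part into $S'$ independently with probability $1/2$. The expected value of the sum defining $\xi$ is $(D|\mathcal X|-W(\mathcal X))/2$. For (b), apply (4) and Chernoff's bound to each of the at most $2^{B\nu}$ cuts. ∎

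## 4. The upper bound

The proof has two parts. A Gallager-type inequality controls labelings that move only a small share of each community. A penalty based on cut defects controls all other labelings.

### 4.1 A Gallager inequality for partitions

Suppose $E>0$. If $K\ge4$, let $\rho\in(0,1]$ attain the maximum in (1). If $K\le3$, let $\rho=1$. Put $t=1/(1+\rho)$ and $u=1-t=\rho t$. In both cases,
$$n_k+\rho n_l\ge(1+\rho)s\quad(k\ne l),\qquad (1+\rho)s\psi(t)-\rho\log K\ge E-\log3. \tag{6}$$
For $\sigma\in[K]^n$, let $M(\sigma)=\{i:\sigma(i)\ne\sigma_0(i)\}$.

**Lemma 5.** Let $M\subseteq[n]$ and $m_k=|M\cap V_k|$. Then
$$\mathbb E\max_{\sigma:M(\sigma)=M}e^{u\Delta(\sigma)}\le(3e^{-E})^{|M|}\exp\Big(I\sum_km_k^2\Big).$$

*Proof.* Let $\mathcal L$ be the set of internal pairs with exactly one endpoint in $M$. Every $\sigma$ with $M(\sigma)=M$ separates these pairs, and
$$|\mathcal L|=\sum_{i\in M}n_{\sigma_0(i)}-\sum_km_k^2.$$

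Let $\gamma(\sigma)$ be the number of external pairs in $\mathcal P(\sigma)$. For $k\ne l$, put $m_{kl}=|V_k\cap\sigma^{-1}(l)|$, and let $m'_l=\sum_{k\ne l}m_{kl}$. Then
$$\gamma(\sigma)=\sum_l\Big[m_l'(n_l-m_l)+\frac12\Big((m_l')^2-\sum_{k\ne l}m_{kl}^2\Big)\Big]\ge\sum_{i\in M}n_{\sigma(i)}-\sum_km_k^2.$$
The inequality uses $(m'_l)^2/2-m_lm_l'\ge-m_l^2/2$ and $\sum_{l\ne k}m_{kl}^2\le m_k^2$. By (6),
$$|\mathcal L|+\rho\gamma(\sigma)\ge(1+\rho)\Big(s|M|-\sum_km_k^2\Big). \tag{7}$$

Write $\Delta(\sigma)=-W(\mathcal L)+\Delta'(\sigma)$. The sum $\Delta'(\sigma)$ contains $\gamma(\sigma)$ external weights with a plus sign. Its other terms are internal weights outside $\mathcal L$, with a minus sign. Hence the whole family $(\Delta'(\sigma))_\sigma$ is independent of $W(\mathcal L)$, and (3) gives $\mathbb Ee^{t\Delta'(\sigma)}\le e^{-\psi(t)\gamma(\sigma)}$.

There are at most $K^{|M|}$ labelings with $M(\sigma)=M$. As in [12], Jensen's inequality gives
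$$\mathbb E\max_\sigma e^{u\Delta(\sigma)}\le\mathbb Ee^{-uW(\mathcal L)}\cdot\mathbb E\Big(\sum_\sigma e^{t\Delta'(\sigma)}\Big)^\rho\le K^{\rho|M|}e^{-\psi(t)(|\mathcal L|+\rho\min_\sigma\gamma(\sigma))}.$$
Now apply (7), (6) and $(1+\rho)\psi(t)\le I$. ∎

### 4.2 Certified sets

Fix $0<\delta\le1/(5B)$ and a number $s_1\in[\nu/\beta,\nu]$ with
$$s_1D\ge(2+\epsilon)\log K.$$
Define $\vartheta\in(0,1)$ by $(1-\vartheta)^2(2+\epsilon)=2$, and put $\eta=\vartheta\delta/(8B)$.

- A set $S$ is *cohesive* if $s_1\le|S|\le\beta\nu$ and $\xi(S)\le\eta D\nu^2$.
- A cohesive set $S$ is *certified* if no cohesive set $S'$ satisfies both $|S'\cap S|>2\delta\nu$ and $|S'|>|S|+\delta\nu$.

Let $U(\sigma)$ be the total size of the blocks $\sigma^{-1}(k)$ that are not certified. This quantity can be computed from the data.

Call a true community *small* if its size is below $s_1$, and *bad* if it is neither small nor cohesive. Let $N_{\rm small}$ and $N_{\rm bad}$ count the vertices in such communities.

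**Lemma 6.** There are constants $c_\delta,C_\delta>0$, depending only on $\epsilon,B,\delta$, such that the following holds when $\nu I\ge C_\delta$. First, $\mathbb EN_{\rm bad}\le ne^{-c_\delta I\nu^2}$. Second, there is an event $\mathcal G$ of probability at least $1-e^{-c_\delta I\nu^2}$ on which:

(i) $U(\sigma_0)=N_{\rm small}+N_{\rm bad}$.

(ii) Every $\sigma\in\Sigma$ can be relabeled so that its blocks $S_k$ satisfy
$$|S_k\setminus V_k|\le\delta\nu,\qquad |V_k\setminus S_k|\le2\delta\nu, \tag{8}$$
apart from blocks of total size at most $U(\sigma)+2N_{\rm bad}$.

*Proof.* The bound on $\mathbb EN_{\rm bad}$ follows from Lemma 4(b).

Say that $S$ *points to* $V_k$ if $|S\setminus V_k|\le\delta\nu$. Let $\mathcal G$ be the event that every cohesive set points to some community.

*Probability of $\mathcal G$.* Fix a set $S$ with $s_1\le|S|\le\beta\nu$ that points to no community. Let $\mathcal X$ be its set of external pairs. Call a piece $S\cap V_k$ *large* if it has more than $\vartheta s_1$ vertices. Let $f(S)$ count the vertices of $S$ outside large pieces. Counting the external partners of each vertex gives
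$$|\mathcal X|\ge\frac{\delta\nu^2}{2B}\qquad\text{and}\qquad|\mathcal X|\ge\frac{(1-\vartheta)s_1f(S)}2.$$
Averaging these bounds with weights $\vartheta$ and $1-\vartheta$ gives
$$D|\mathcal X|\ge4\eta D\nu^2+f(S)\log K.$$
If $S$ is cohesive, Lemma 4(a) then gives $W(\mathcal X)\ge2\eta D\nu^2+f(S)\log K$. Since $\mathbb Ee^{W(\mathcal X)}\le1$, this has probability at most $K^{-f(S)}e^{-2\eta D\nu^2}$.

The set $S$ has at most $B^2/\vartheta$ large pieces, and there are at most $K2^{B\nu}$ choices for each. Therefore
$$\sum_SK^{-f(S)}\le(1+K2^{B\nu})^{B^2/\vartheta}\sum_{f=0}^n\binom nfK^{-f}\le e^{C(\nu+\log K)}.$$
As $\log K\le\nu D$, this is at most $e^{\eta D\nu^2}$ when $\nu I\ge C_\delta$. Thus $\mathbb P(\mathcal G^c)\le e^{-\eta D\nu^2}\le e^{-\eta I\nu^2}$.

*Proof of (i).* On $\mathcal G$, a cohesive set $S'$ with $|S'\cap V_k|>2\delta\nu$ must point to $V_k$. Hence $|S'|\le|V_k|+\delta\nu$. So every cohesive community is certified.

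*Proof of (ii).* Let $S$ be a certified block of $\sigma$ that points to $V_k$.

If $V_k$ is cohesive, then $|S\cap V_k|>2\delta\nu$ and certification imply $|V_k|\le|S|+\delta\nu$. The same inequality is immediate if $V_k$ is small. In both cases,
$$|V_k\setminus S|=|V_k|-|S|+|S\setminus V_k|\le2\delta\nu<|V_k|/2.$$
So at most one certified block points to such a $V_k$, and we give that block the label $k$.

If $V_k$ is bad, at least half of $S$ lies in $V_k$. Blocks of this kind therefore have total size at most $2N_{\rm bad}$. The uncertified blocks have total size $U(\sigma)$. Assign the remaining labels arbitrarily. ∎

### 4.3 Proof of Theorem 1(b)

The bounds on $E$ are (2) and (5). The lower bound on $R$ then follows from part (a), which is proved in Section 5.

For the upper bound, take $s_1=\nu/\beta$. By (5), we can fix $\delta\le1/(5B)$, depending only on $\epsilon$ and $B$, such that $2\delta\nu I\le E/4$. We may assume that $\nu I$ exceeds a large constant, since otherwise $E$ is bounded and the claim is trivial.

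Put $\omega=B^3\nu I$. The estimator is
$$\hat\sigma\in\arg\max_{\sigma\in\Sigma}\{uT(\sigma)-\omega U(\sigma)\}.$$

With $m_k=|M(\sigma)\cap V_k|$, define
$$Z=\max_{\sigma\in[K]^n}\Big\{u\Delta(\sigma)+|M(\sigma)|-I\sum_{k:\,m_k>2\delta\nu}m_k^2\Big\}\ge0.$$
By Jensen's inequality and Lemma 5, summed over $M$,
$$\mathbb EZ\le\log\mathbb Ee^Z\le\sum_k\log\sum_{m=0}^{n_k}\binom{n_k}m(3e^{1-E})^m\,e^{Im^2\mathbf 1\{m\le2\delta\nu\}}.$$

Split the inner sum in two. The terms with $m\le\max(1,1/I)$ or $m>2\delta\nu$ have last factor at most $e^{Cm}$, so they contribute at most $(1+Ce^{-E})^{n_k}$. For every other term, $m\ge2$ and $\binom{n_k}m\le(eB\nu I)^m$. Such a term is at most
$$(3e^2B\nu I\,e^{-3E/4})^m\le e^{-Em/2},$$
because $E\ge c\nu I$ and $\nu I$ is large. These terms contribute at most $2e^{-E}$ in total. Hence
$$\mathbb EZ\le Cne^{-E}. \tag{9}$$

On $\mathcal G$, relabel $\hat\sigma$ as in Lemma 6(ii). At most $(B/\nu)(U(\hat\sigma)+2N_{\rm bad})$ labels violate (8). Since each $m_k\le B\nu$,
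$$I\sum_{k:\,m_k>2\delta\nu}m_k^2\le\omega\big(U(\hat\sigma)+2N_{\rm bad}\big).$$
There are no small communities, so optimality of $\hat\sigma$ and Lemma 6(i) give
$$u\Delta(\hat\sigma)\ge\omega\big(U(\hat\sigma)-N_{\rm bad}\big).$$
Substituting both inequalities into the definition of $Z$ gives $|M(\hat\sigma)|\le Z+3\omega N_{\rm bad}$ on $\mathcal G$. By (9) and Lemma 6, uniformly over $\Theta$,
$$\mathbb E\,r(\sigma_0,\hat\sigma)\le Ce^{-E}+(3\omega+1)e^{-c_\delta I\nu^2}\le Ce^{-E}.$$
The last step uses $E\le\nu I$ and the fact that $\nu$ is large. ∎

## 5. The lower bound and exact recovery

### 5.1 A one-vertex estimate

Let $X\sim\mathrm{Bin}(b,y)$, let $j\in\{0,\dots,b\}$, and put $h=b\,d(j/b\,\|\,y)$. Zubkov and Serov [13] prove that
$$\mathbb P(X\le j)\ge\Phi\big(\operatorname{sgn}(j-by)\sqrt{2h}\big)\qquad(1\le j<b),$$
where $\Phi$ is the standard normal distribution function. The same inequality applies to $b-X$. Stirling's formula gives $\mathbb P(X=j)\ge ce^{-h}/\sqrt{1+j}$, and $\mathbb P(X=j)=e^{-h}$ for $j\in\{0,b\}$. Together these imply
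$$\min\{\mathbb P(X\le j),\,\mathbb P(X\ge j)\}\ge\frac{c\,e^{-h}}{\sqrt{1+\min(h,j)}}. \tag{10}$$
They also imply that $\mathbb P(X\ge j)\ge1/2$ when $j\le by$.

From now on, put $b=\lceil s\rceil+1$ and $H=1+sI$.

**Lemma 7.** Let $X\sim\mathrm{Bin}(b,p)$ and $Y\sim\mathrm{Bin}(b,q)$. There is an integer $j$ such that
$$\mathbb P(X\le j)\,\min\{1,K\,\mathbb P(Y\ge j)\}\ge cH^{-2}e^{-E}.$$

*Proof.* If $bp\le4$, take $j=0$; the left side is at least $e^{-4/\epsilon}$. Now assume $bp>4$.

For $\rho\in[0,1]$, put $t=1/(1+\rho)$ and $z=p^tq^{1-t}e^{\psi(t)}\in[q,p]$. Direct calculation gives $\psi(t)=t\,d(z\|p)+(1-t)\,d(z\|q)$. With $g(\rho)=b\,d(z\|q)-\log K$, and using $b\le s+2$,
$$b\,d(z\|p)+\rho g(\rho)=(1+\rho)b\psi(t)-\rho\log K\le E+2I.$$
Choose $\rho=1$ if $g(1)\ge0$. Otherwise choose $\rho=0$ if $g(0)\le0$, and a zero of $g$ in the remaining case. Then $\rho g(\rho)=g(\rho)_+$, so
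$$b\,d(z\|p)+\big(b\,d(z\|q)-\log K\big)_+\le E+C. \tag{11}$$

Take $j=\lfloor bz\rfloor$. Then
$$b\,d(j/b\,\|\,p)-b\,d(z\|p)\le b\int_{j/b}^z\log\frac p{\epsilon y}\,dy\le\log(CH).$$
To check the last inequality, first let $q\ge p/2$. Then $j/b\ge p/4$, so the integrand is bounded. If $q<p/2$, the middle expression is at most $b\int_0^{1/b}\log\frac{p}{\epsilon y}\,dy=\log(ebp/\epsilon)$, and $bp\le CH$.

In particular $b\,d(j/b\,\|\,p)\le CH$, by (11). So (10) gives
$$\mathbb P(X\le j)\ge cH^{-3/2}e^{-b\,d(z\|p)}.$$

If $j\le bq$, then $\mathbb P(Y\ge j)\ge1/2$. Otherwise, $h=b\,d(j/b\,\|\,q)$ satisfies $h\le b\,d(z\|q)$. Moreover $\min(h,j)\le CH$: for $q<p/2$ use $j\le bp$, and for $q\ge p/2$ use $h\le bD\le b(p-q)^2/(q(1-q))$. Thus in all cases
$$\mathbb P(Y\ge j)\ge cH^{-1/2}e^{-b\,d(z\|q)}.$$
Combine the last two displays with (11). ∎

### 5.2 Proof of Theorem 1(a)

We use the exchangeable prior of [1], with some vertices pinned as in [3]. The difference is that we keep a constant fraction of all $K$ alternative labels in the test.

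Let $J=\max(1,\lfloor K/4\rfloor)\ge K/7$. We choose integers $b_1,\dots,b_K$ with sum $n-J$, such that adding one to any $J$ of the first $2J$ gives an admissible size vector.

- For $K=2$, take $\lfloor(n-1)/2\rfloor$ and $\lceil(n-1)/2\rceil$.
- For $K\ge3$, take $b_1=\dots=b_{2J}=b$ and make the others as equal as possible. By (A), $s+1\le b\le\nu-1$. So the average of the others is at least $\nu$. For $K=3$ it is at most $n-2s\le\beta\nu$. For $K\ge4$ it is at most $2\nu-s-1\le\beta\nu-1$. The sizes are therefore admissible.

In both cases $c\nu\le b_k\le b$ for $k\le2J$.

Fix all members of the communities $k>2J$. Fix $\lceil(b_k+1)/2\rceil$ members of each community $k\le2J$. Call the remaining vertices *free*. Let $\Lambda$ be the set of all completions in which exactly $J$ of the first $2J$ communities are *enlarged* to size $b_k+1$ and the others have size $b_k$. Draw $\sigma$ uniformly from $\Lambda$ and use the homogeneous model.

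At least half of every community is pinned. Hence the identity is an optimal matching of labels between any $\sigma,\sigma'\in\Lambda$, and $nr(\sigma,\sigma')=d_H(\sigma,\sigma')$. Given an estimator $\hat\sigma$, let $\tilde\sigma$ be a nearest element of $\Lambda$ under the pseudometric $r$. Then
$$d_H(\sigma,\tilde\sigma)\le2n\,r(\sigma,\hat\sigma). \tag{12}$$

Fix a free vertex $i$ and reveal all other labels. They determine whether $i$ belongs to an enlarged community. If it does, $\sigma(i)$ is conditionally uniform over $J+1$ communities, each with at most $b$ other members.

Supplying extra observations so that each has exactly $b$ can only reduce the Bayes error. The Bayes rule then picks a community with the most neighbors of $i$, breaking ties uniformly. Let $Y_1,\dots,Y_J$ be independent copies of $Y$, independent of $X$. By Lemma 7, the conditional error probability is at least
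$$\tfrac12\,\mathbb P\Big(X\le j\le\max_{l\le J}Y_l\Big)\ge\tfrac14\,\mathbb P(X\le j)\min\{1,J\,\mathbb P(Y\ge j)\}\ge cH^{-2}e^{-E}. \tag{13}$$

Every labeling in $\Lambda$ has at least $cJ\nu\ge cn$ free vertices in enlarged communities. Sum (13) over $i$ and apply (12). ∎

### 5.3 Proof of Theorem 3

Suppose $E\ge(1+\epsilon)\log n$. By (2), $sD\ge E+\log K\ge(2+\epsilon)\log K$. Since $s=\nu/\beta$ for $K\ge4$, the estimator of Theorem 1(b) satisfies $\mathbb P(r>0)\le n\,\mathbb Er\le Cn^{-\epsilon}$.

Now suppose $E\le(1-\epsilon)\log n$. Use the prior above and condition on $\sigma$. Call a free vertex of an enlarged community *movable* if it has at most $j$ neighbors in its own community, and at least $j$ neighbors in some non-enlarged community among the first $2J$.

By (13), each such vertex is movable with the same probability $w\ge cH^{-2}e^{-E}$. By (2), $H\le1+2\log n$. So the number $N$ of movable vertices satisfies $\mathbb EN\to\infty$.

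Movability events in different communities are independent. Two such events in the same community share only one edge variable. Given that variable, they are independent, and each has probability at most $w/(1-p)$, because it is most likely when the edge is absent. Their joint probability is therefore at most $w^2/\epsilon$. It follows that
$$\operatorname{Var}N\le\mathbb EN+\frac{(\mathbb EN)^2}{\epsilon J}.$$
Since $J\to\infty$, we get $N\to\infty$ in probability.

Moving any one movable vertex produces another element of $\Lambda$ whose likelihood is at least that of $\sigma$. Thus the true labeling has posterior probability at most $1/(N+1)$. For every estimator and every $L>0$, (12) gives
$$\mathbb P(r=0)\le\mathbb P(\tilde\sigma=\sigma)\le\mathbb P(N<L)+1/L.$$
Let $n\to\infty$ and then $L\to\infty$. ∎

## 6. Below the threshold

The next lemma shows that no positive fraction of the vertices can be recovered from communities smaller than $(2-\epsilon)\log K/D$. Its proof uses the planting argument familiar from all-or-nothing results such as [14].

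**Lemma 8.** Suppose $\nu I\to\infty$. Let $(n_k)$ be admissible sizes, and let $\mathcal K$ be a nonempty set of labels with $n_kD\le(2-\epsilon)\log K$ for all $k\in\mathcal K$. Put $n'=\sum_{k\in\mathcal K}n_k$. Then $R\ge n'/n-o(1)$.

*Proof.* The hypotheses give $\nu D\le2B\log K$. Hence $K\to\infty$, and also $\nu\to\infty$.

Fix the communities with labels outside $\mathcal K$, and let $V$ be the set of the remaining $n'$ vertices. Let $\mu$ be the uniform distribution on labelings of $V$ with the prescribed sizes. Draw $\sigma\sim\mu$ and use the homogeneous model. Only pairs inside $V$ carry information, so we restrict $T$ and $\mathcal P$ to these pairs.

The posterior probability of $\tau$ is $\mu(\tau)e^{T(\tau)}/L$, where $L=\sum_\tau\mu(\tau)e^{T(\tau)}$. Since $L$ is the density of the observed graph on $V$ with respect to independent $\mathrm{Ber}(q)$ edges,
$$\mathbb P(L<1/n)\le1/n. \tag{14}$$

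**Step 1: a posterior sample has negligible overlap with the truth.** Put $Q(\tau)=|\mathcal P(\sigma)\cap\mathcal P(\tau)|$. We claim that $\mathbb EQ(\tau)=o(n\nu)$ when $\tau$ is drawn from the posterior.

Fix $\zeta\in(0,1)$ and put $\alpha=\epsilon\zeta/(4(B+1))$. Call a cell $V_k\cap\tau^{-1}(l)$ *large* if it has at least $\alpha\nu$ vertices. Let $F(\tau)$ count the vertices in large cells. Then
$$Q(\tau)\le\tfrac12\Big(F(\tau)\max_{k\in\mathcal K}n_k+\alpha\nu n\Big),\qquad DQ(\tau)\le\big((1-\epsilon/2)F(\tau)+B\alpha n\big)\log K. \tag{15}$$

To specify a labeling with $F=f$, first list the index pairs $(k,l)$ of its at most $K/\alpha$ large cells. Next, assign each vertex to one of the at most $B/\alpha$ large cells of its community, or to none. Finally, label the remaining $n'-f$ vertices. This gives at most
$$(K^2+1)^{K/\alpha}(1+B/\alpha)^nK^{n'-f}$$
possibilities. The support of $\mu$ has size at least $(n'/(eB\nu))^{n'}\ge K^{n'}e^{-Cn}$. Since $K\to\infty$ and $K=o(n)$, uniformly in $f$,
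$$\mu(F=f)\le K^{-f+o(n)}. \tag{16}$$

Put
$$\Xi=\sum_{k\in\mathcal K}\Big(\Big|\sum_{e\subseteq V_k}(W_e-D)\Big|+2\xi(V_k)\Big).$$
By Lemma 4(a), every $\tau$ satisfies $W(\mathcal P(\sigma)\cap\mathcal P(\tau))\le DQ(\tau)+\Xi$. Each internal weight has variance at most $\lambda^2p\le CD^2/I$. Using this and integrating Lemma 4(b), we get
$$\mathbb E\,\Xi\le\frac{CKD\nu^2}{\sqrt{\nu I}}=o(n\log K).$$
So $\Xi\le\alpha n\log K$ with probability tending to one.

Condition on $\sigma$ and all internal edges, and suppose that this bound on $\Xi$ holds. External pairs satisfy $\mathbb Ee^{W_e}=1$. By (15) and (16), the conditional expectation of $\sum_{\tau:F(\tau)\ge\zeta n}\mu(\tau)e^{T(\tau)}$ is at most
$$\sum_{\zeta n\le f\le n}K^{-\epsilon f/2+(B+1)\alpha n+o(n)}\le K^{-\epsilon\zeta n/4+o(n)}.$$
By Markov's inequality and (14), the posterior mass of $\{F\ge\zeta n\}$ tends to zero in probability. Then (15) gives $\mathbb EQ(\tau)\le(B\zeta+\alpha+o(1))n\nu$. As $\zeta$ is arbitrary, the claim follows.

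**Step 2: every estimator fails on $V$.** Let $\pi_e=\mathbb P(e\in\mathcal P(\sigma)\mid A)$. Given $A$, the truth and a posterior sample are independent and identically distributed. Step 1 therefore says that
$$\mathbb E\sum_e\pi_e^2=o(n\nu).$$

For any estimator $\hat\sigma$, put $S_l=\hat\sigma^{-1}(l)\cap V$ and $a_l=\max_k|S_l\cap V_k|$. Under any matching of labels, at most $\sum_la_l$ vertices of $V$ are classified correctly.

Fix $\zeta>0$. At most $\zeta K$ of the sets $S_l$ have size above $\nu/\zeta$, and they contribute at most $B\zeta n$ to this sum. Let $\mathcal J$ index the other sets, and let $\mathcal X$ be the set of pairs lying inside one of them. Then $|\mathcal X|\le n\nu/\zeta$. By the Cauchy–Schwarz inequality,
$$\mathbb E\sum_{l\in\mathcal J}\binom{a_l}2\le\mathbb E|\mathcal X\cap\mathcal P(\sigma)|=\mathbb E\sum_{e\in\mathcal X}\pi_e\le\Big(\frac{n\nu}\zeta\,\mathbb E\sum_e\pi_e^2\Big)^{1/2}=o(n\nu).$$
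A second application gives $\mathbb E\sum_{l\in\mathcal J}a_l\le K+\sqrt{K\cdot o(n\nu)}=o(n)$. Hence $R\ge n'/n-B\zeta-o(1)$ for every $\zeta>0$. ∎

### Proof of Theorem 2

We may decrease $\epsilon$ as needed. Part (a) follows from Theorem 1(b). In parts (b) and (c) we have $x>0$, so $K\to\infty$.

*Lower bounds.* If $x>1$, take all sizes in $\{\lfloor\nu\rfloor,\lceil\nu\rceil\}$. Lemma 8 with $\mathcal K=[K]$ gives $R\to1$.

If $1/\beta<x\le1$, choose $y\in(1/\beta,x)$ and $0<\phi<(\beta-1)/(\beta-y)$. Give $\lfloor\phi K\rfloor$ communities the size $\lfloor y\nu\rfloor$, and make the others as equal as possible. The latter have size
$$(1+o(1))\,\nu\,\frac{1-\phi y}{1-\phi},\qquad\text{where}\quad1<\frac{1-\phi y}{1-\phi}<\beta.$$
So the sizes are admissible for large $n$, and Lemma 8 gives $\liminf R\ge\phi y$. Letting $\phi$ and then $y$ increase to their limits gives
$$\liminf R\ge\frac{x(\beta-1)}{\beta-x}.$$
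This proves (c) and the lower bound in (b).

*Upper bound in (b).* Choose $y\in(x,1)$ and $\delta\le1/(5B)$, and apply Lemma 6 with $s_1=y\nu$. Let $\hat\sigma$ minimize $U$ over $\Sigma$. On $\mathcal G$,
$$n\,r(\sigma_0,\hat\sigma)\le\delta n+U(\hat\sigma)+2N_{\rm bad}\le\delta n+N_{\rm small}+3N_{\rm bad}.$$
Small communities have size below $y\nu$, and all others have size at most $\beta\nu$. Counting communities gives
$$\frac{N_{\rm small}}{y\nu}+\frac{n-N_{\rm small}}{\beta\nu}\le K,\qquad\text{that is,}\qquad\frac{N_{\rm small}}n\le\frac{y(\beta-1)}{\beta-y}.$$
Since $\mathbb EN_{\rm bad}=o(n)$ and $\mathbb P(\mathcal G)\to1$ uniformly over $\Theta$,
$$\limsup R\le\delta+\frac{y(\beta-1)}{\beta-y}.$$
Let $\delta\downarrow0$ and $y\downarrow x$. ∎
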